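\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Cc}{C_c^\infty}

\title[A short proof of restricted QUE under GLH]
{A short proof of restricted quantum unique ergodicity under the generalized Lindel\"of hypothesis}
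\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the generalized Lindel\"of hypothesis, Sun and Zhang showed that the
mass of an even Hecke--Maass cusp form with spectral parameter $T$
equidistributes on the imaginary axis, with error $O(T^{-1/4+\eps})$ for
each smooth compactly supported weight. We give a short proof of their
theorem. An exact identity compares the mass on the axis with twice the
average mass on a thin strip, and one mean square estimate bounds the
difference. No asymptotic expansion of Bessel functions, truncation or
dyadic decomposition is needed. The proof also gives the error term
$O(T^{-1/6+\eps})$ for sharp segments.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\HH$ be the modular surface, where
$\Gamma=\PSL_2(\ZZ)$. It carries the measure
$\dd\mu=y^{-2}\dd x\dd y$, of total mass $\pi/3$, and the Laplacian
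$\Delta=-y^2(\partial_x^2+\partial_y^2)$. The letter $u$ always denotes a
real-valued Hecke--Maass cusp form on $X$ with
\begin{equation}\label{eq:normalization}
u(-\overline z)=u(z),\qquad \int_Xu^2\dd\mu=1,\qquad
\Delta u=\left(\tfrac14+T^2\right)u,\qquad T\ge2.
\end{equation}

Lindenstrauss \cite{Lindenstrauss} and Soundararajan \cite{Sound} proved
quantum unique ergodicity (QUE) for these forms, so the measures
$u^2\dd\mu$ converge to $(3/\pi)\dd\mu$ as $T\to\infty$. Young
\cite[Conjecture~1.1]{Young} predicted that equidistribution persists on
the imaginary axis, with twice the density.

\begin{conjecture}\label{conj:Young}
If $\psi\in\Cc((0,\infty))$ is fixed and $T\to\infty$, then
\[
I_u(\psi):=\int_0^\infty\psi(y)|u(\ii y)|^2\frac{\dd y}{y}
\quad\text{tends to}\quad
M(\psi):=\frac6\pi\int_0^\infty\psi(y)\frac{\dd y}{y}.
\]
\end{conjecture}

Young settled the corresponding problem for Eisenstein series. For cusp
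forms, Ghosh, Reznikov, and Sarnak \cite{GRS} showed that
$I_u(\psi)\ll T^\eps$. Jang and Jung \cite[Corollary~3.2]{JJ} deduced from
QUE the sharp lower bound for the mass of even eigenfunctions on an axis of
symmetry. Sun and Zhang \cite{SZvar} proved the conjecture for almost all
$u$ in short spectral intervals.

More is known under the generalized Lindel\"of hypothesis (GLH). Humphries
\cite{Humphries} has lectured on an approach through period formulas. As
reported in \cite{SZ}, he treats closed geodesics and indicates an extension
to vertical ones. Sun and Zhang \cite[Theorem~1.2]{SZ} used shifted
convolution sums to obtain the following theorem, of which we give a simpler
proof.

\begin{theorem}[Sun--Zhang]\label{thm:main}
Suppose that GLH holds, and fix $\psi\in\Cc((0,\infty);\CC)$ and $\eps>0$.
Then all forms $u$ as in \eqref{eq:normalization} satisfy
\[
\int_0^\infty\psi(y)|u(\ii y)|^2\frac{\dd y}{y}
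=\frac6\pi\int_0^\infty\psi(y)\frac{\dd y}{y}
+O_{\psi,\eps}(T^{-1/4+\eps}).
\]
\end{theorem}

Our argument differentiates $\psi$ only once. As a result, it turns the
error $o(1)$ of \cite[Corollary~1.3]{SZ} into a power saving.

\begin{corollary}\label{cor:interval}
Suppose that GLH holds, and fix $0<\alpha<\beta$ and $\eps>0$. Then
\[
\int_\alpha^\beta|u(\ii y)|^2\frac{\dd y}{y}
=\frac6\pi\log(\beta/\alpha)+O_{\alpha,\beta,\eps}(T^{-1/6+\eps}).
\]
\end{corollary}

\paragraph{\textbf{Outline of proof.}}
Write $u=F+\overline F$, where $F$ collects the positive frequencies in the
Fourier expansion. On the axis, $u^2=4|F|^2$. On a strip $|x|\le\delta$, the
average of $u^2$ is close to that of $2|F|^2$, because $F^2$ oscillates in
$x$. Watson's effective QUE estimate evaluates this average with error
$O(\delta^{-1}T^{-1/2+\eps})$.

It remains to see that the mass of $F$ on a vertical line changes little as
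the line moves across the strip. Since $F$ has only positive frequencies, we
may replace $x$ by $x+\ii v$ with $v>0$. The eigenvalue equation then gives
\[
\partial_v\partial_x|F|^2=2\,\partial_y\Ima(\overline F\,\partial_yF).
\]
After integration in all three variables, the change of mass is bounded by
the product of the $L^2$ norms of $F$ and $\partial_yF$. Plancherel's theorem
and GLH show that this product is $O(\delta T^\eps)$, and we take
$\delta\asymp T^{-1/4}$.

The arithmetic inputs are GLH for $L(s,u)$, the Hoffstein--Lockhart bound,
and Watson's estimate, all of which are also used in \cite{SZ}. Our
application of Watson's estimate in Lemma~\ref{lem:strip} is a version of the
treatment of short shifts in that paper. The simplification lies in the rest.
We dispense with the truncation estimates imported there from \cite{SZvar},
the uniform expansion of $K_{\ii T}$ and the summation of its error terms, the
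triple dyadic partition, and the two-variable Mellin estimate.

Several of the ideas have precedents. The use of a Rellich identity to compare
a curve with a thin neighbourhood appears in Christianson, Toth, and Zelditch
\cite{CTZ} and in \cite{JJ}. For a single pair of frequencies $m,n$, the
identity above is the classical Wronskian identity, which also underlies
\cite[Lemma~3.4]{SZvar}. Integration in $v$ divides it by $m+n$, as in
familiar proofs of Hilbert's inequality, and the factorization
$n^2-m^2=(n-m)(n+m)$ is already central in \cite{SZ}. Plancherel's theorem is
applied along the axis itself in \cite{GRS,Young}. Finally, Lee
\cite[Lemma~2.3]{Lee} recently showed, using Bessel asymptotics and QUE, that
a smooth piece of $F$ with frequencies $n\asymp T$ has asymptotically the same
mass on every vertical line.

\section{Preliminaries}

We fix $0<a<b$ and take $0<\eps<1$. Implied constants may depend on $a$, $b$
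and $\eps$, and any further dependence is shown by a subscript. By GLH we mean
that, on the critical line, each of
\[
\zeta(s),\qquad L(s,\phi),\qquad L(s,\sym^2u),\qquad L(s,\sym^2u\times\phi)
\]
is bounded by $O_\eps(1)$ times the $\eps$th power of its analytic conductor.
Here $\phi$ runs over the Hecke--Maass cusp forms on $X$.

\subsection{Hecke--Maass forms}

With $e(x)=e^{2\pi\ii x}$, we have
\begin{equation}\label{eq:Fourier}
u(x+\ii y)=\sqrt y\sum_{n\ne0}\lambda(|n|)k(|n|y)e(nx),
\qquad k(y)=\rho K_{\ii T}(2\pi y).
\end{equation}
The constant $\rho$, the function $k$ and the Hecke eigenvalues $\lambda(n)$
are real. The Rankin--Selberg formula for the norm of $u$ and the theorem of
Hoffstein and Lockhart \cite{HL} give
\begin{equation}\label{eq:rho}
\rho^2=\frac{2\cosh(\pi T)}{L(1,\sym^2u)}\ll T^\eps e^{\pi T}.
\end{equation}
Trivially $\lambda(n)\ll n^{2/3}$, so $L(s,u)=\sum_{n\ge1}\lambda(n)n^{-s}$
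converges absolutely and is uniformly bounded on $\Rea s=2$. It is entire of
finite order. Hence GLH and the Phragm\'en--Lindel\"of principle imply
\begin{equation}\label{eq:GLH}
|L(s,u)|^2\ll(T+|s|)^\eps\ll T^\eps\bigl(1+|s|^2/T^2\bigr)
\qquad(\tfrac12\le\Rea s\le2).
\end{equation}

\subsection{Effective QUE under GLH}

The following estimate on the surface is the case of
\cite[Section~4.2, Corollary~1]{Watson} in which GLH holds.

\begin{lemma}[Watson]\label{lem:Watson}
Under GLH, every $f\in\Cc(X)$ satisfies
\[
\int_Xfu^2\dd\mu-\frac3\pi\int_Xf\dd\mu
\ll T^{-1/2+\eps}\,\|(1+\Delta)^{1/4}f\|_2.
\]
\end{lemma}

\begin{proof}
We recall the standard argument. Let $\phi$ be an $L^2$-normalized
Hecke--Maass cusp form or a unitary Eisenstein series, with spectral parameter
$t\ge0$. Apply Watson's formula \cite[Theorem~3]{Watson} in the first case and
unfold in the second. Then GLH, the usual lower bounds on the line
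$\Rea s=1$, and Stirling's formula give
\[
|\langle u^2,\phi\rangle|^2\ll
\frac{(T+t)^\eps e^{-\pi\max(0,t-2T)}}{T^{1/2}(1+t)(1+|t-2T|)^{1/2}}.
\]
The interval $[t,t+1]$ has spectral measure $O(1+t)$. Therefore
$|\langle u^2,\phi\rangle|^2/(1+t)$ has total $O(T^{-1+2\eps})$ over the
nonconstant spectrum. Parseval's identity and Cauchy--Schwarz finish the
proof.
\end{proof}

Writing $\nabla$ for the hyperbolic gradient, we also have, by
Cauchy--Schwarz,
\begin{equation}\label{eq:interpolation}
\|(1+\Delta)^{1/4}f\|_2^2=\langle(1+\Delta)^{1/2}f,f\rangle
\le\bigl(\|f\|_2^2+\|\nabla f\|_2^2\bigr)^{1/2}\|f\|_2.
\end{equation}

\section{Bessel integrals}

Put $D=y\,\mathrm d/\mathrm dy$. Call a smooth function $f$ on $(0,\infty)$
\emph{admissible} if $D^jf(y)\ll_{f,j,N}(1+y)^{-N}$ for all $j,N\ge0$. This
qualitative condition serves only to justify partial integrations and contour
shifts. The function $k$ is admissible: near $0$ it is a combination of
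$y^{\pm\ii T}$ with convergent power series as coefficients, and at infinity
it decays exponentially together with its derivatives.

\begin{lemma}\label{lem:Bessel}
Put $k_j=T^{-j}D^jk$. For $j\in\{0,1,2\}$ and fixed $\sigma>0$,
\[
\int_0^\infty k_j(y)^2y^\sigma\frac{\dd y}{y}\ll_\sigma T^{\sigma-1+\eps}.
\]
\end{lemma}

\begin{proof}
By \cite[6.576.4]{GR} and Stirling's formula,
\[
\int_0^\infty K_{\ii T}(2\pi y)^2y^\sigma\frac{\dd y}{y}
=\frac{\Gamma(\sigma/2)^2\,|\Gamma(\sigma/2+\ii T)|^2}{8\pi^\sigma\Gamma(\sigma)}
\ll_\sigma T^{\sigma-1}e^{-\pi T}.
\]
Together with \eqref{eq:rho}, this is the case $j=0$. Bessel's equation reads
$D^2k=(4\pi^2y^2-T^2)k$. It gives $k_2^2\ll(1+y^4/T^4)k^2$, whence the case
$j=2$. It also gives
\[
(Dk)^2=\tfrac12D^2(k^2)-kD^2k\le\tfrac12D^2(k^2)+T^2k^2.
\]
Two partial integrations against $y^\sigma\dd y/y$ replace $D^2(k^2)$ by
$\sigma^2k^2$, and the case $j=1$ follows.
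\end{proof}

\section{A mean square estimate}

The Lindel\"of bound for $L(s,u)$ enters only through the next lemma.

\begin{lemma}\label{lem:Plancherel}
Under GLH, every admissible $f$ satisfies
\[
\int_a^b\Bigl|\sum_{n\ge1}\lambda(n)f(ny)\Bigr|^2\dd y
\ll T^\eps\int_0^\infty\bigl(|f(y)|^2+T^{-2}|Df(y)|^2\bigr)y^\eps\dd y.
\]
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde f(s)=\int_0^\infty f(y)y^{s-1}\dd y$ is
holomorphic for $\Rea s>0$ and decays rapidly in vertical strips. Put
$c=(1+\eps)/2$. Mellin inversion on $\Rea s=2$ and a shift of contour give
\[
\sum_{n\ge1}\lambda(n)f(ny)
=\frac1{2\pi\ii}\int_{(c)}L(s,u)\widetilde f(s)y^{-s}\dd s.
\]
By Plancherel's theorem,
\[
\int_0^\infty\Bigl|\sum_{n\ge1}\lambda(n)f(ny)\Bigr|^2y^\eps\dd y
=\frac1{2\pi}\int_\RR|L(c+\ii t,u)\widetilde f(c+\ii t)|^2\dd t.
\]
Insert \eqref{eq:GLH}, note that $-s\widetilde f(s)$ is the Mellin transform
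of $Df$, and apply Plancherel's theorem to $f$ and to $Df$. Since
$y^\eps\gg1$ on $[a,b]$, the lemma follows.
\end{proof}

For $\zeta=x+\ii v$ with $v\ge0$, define
\begin{equation}\label{eq:F}
F(\zeta,y)=\sqrt y\sum_{n\ge1}\lambda(n)k(ny)e(n\zeta).
\end{equation}
This function is holomorphic in $\zeta$. For $y\in[a,b]$, it and each of its
derivatives are $O_u(e^{-2\pi v})$, which justifies the integrations in $v$
below. For $0<\delta\le1$, we use the norm
\[
\|G\|_{(\delta)}^2=\int_a^b\int_0^\infty\int_{-\delta}^{\delta}
|G(x+\ii v,y)|^2\dd x\dd v\dd y.
\]

\begin{proposition}\label{prop:mean}
Under GLH, uniformly for $0<\delta\le1$,
\[
\|F\|_{(\delta)}^2\ll\delta T^{-1+\eps},\qquad
\|\partial_yF\|_{(\delta)}^2\ll\delta T^{1+\eps}.
\]
\end{proposition}

\begin{proof}
For $j\in\{0,1\}$, let $S_j(\zeta,y)=\sum_{n\ge1}\lambda(n)k_j(ny)e(n\zeta)$.
Then
\[
F=y^{1/2}S_0,\qquad \partial_yF=y^{-1/2}\left(\tfrac12S_0+TS_1\right).
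\]
As $\eps$ is arbitrary, it suffices to show that
$\|S_j\|_{(\delta)}^2\ll\delta T^{-1+3\eps}$.

Substitute $\zeta=\omega y$, where $\omega=\xi+\ii\eta$. We have
$\dd x\dd v=y^2\dd\xi\dd\eta$, $|\xi|\le\delta/a$, and
\[
S_j(\omega y,y)=\sum_{n\ge1}\lambda(n)f_\omega(ny),
\qquad f_\omega(y)=k_j(y)e(\omega y).
\]
Each $f_\omega$ is admissible, so Lemma~\ref{lem:Plancherel} yields
\[
\|S_j\|_{(\delta)}^2\ll T^\eps\int_{-\delta/a}^{\delta/a}\int_0^\infty
\int_0^\infty\bigl(|f_\omega|^2+T^{-2}|Df_\omega|^2\bigr)
\dd\eta\;y^\eps\dd y\dd\xi.
\]
Here $T^{-1}Df_\omega=(k_{j+1}+2\pi\ii\omega yT^{-1}k_j)\,e(\omega y)$ and
$|e(\omega y)|^2=e^{-4\pi\eta y}$. Using $\xi\ll1$ and
\[
\int_0^\infty(1+\eta^2y^2)e^{-4\pi\eta y}\dd\eta\ll\frac1y,
\]
we arrive at
\[
\|S_j\|_{(\delta)}^2\ll\delta T^\eps\int_0^\infty
\Bigl(k_j^2+k_{j+1}^2+\frac{y^2}{T^2}k_j^2\Bigr)y^\eps\frac{\dd y}{y}.
\]
This is $O(\delta T^{-1+3\eps})$ by Lemma~\ref{lem:Bessel} with
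$\sigma=\eps$ and $\sigma=2+\eps$.
\end{proof}

\section{Decomposition of the restriction integral}

Let $\psi$ be smooth, real-valued and supported in $[a,b]$, and put
$\Psi(y)=\psi(y)/y$. In this section we assume GLH and suppose that
\begin{equation}\label{eq:parameters}
|\Psi|\le1,\qquad |\Psi'|\le Q,\qquad Q\ge1,\qquad 0<\delta\le Q^{-1}.
\end{equation}
Fix a nonnegative $w\in\Cc((-1,1))$ of integral one, and write
$w_\delta(x)=\delta^{-1}w(x/\delta)$. Define
\begin{gather*}
A(x)=\int_a^b\Psi(y)|F(x,y)|^2\dd y,\qquad
B(\zeta)=\int_a^b\Psi(y)F(\zeta,y)^2\dd y,\\
J=\int_\RR w_\delta(x)\int_a^b\Psi(y)u(x+\ii y)^2\dd y\dd x.
\end{gather*}
By \eqref{eq:Fourier}, $u(x+\ii y)=2\Rea F(x,y)$, so that
$J=2\int_\RR w_\delta\,(A+\Rea B)\dd x$. Since $F(0,y)$ is real, we also have
$I_u(\psi)=4A(0)$. Therefore
\begin{equation}\label{eq:decomposition}
I_u(\psi)=2J-4\int_\RR w_\delta(x)\bigl(A(x)-A(0)\bigr)\dd x
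-4\Rea\int_\RR w_\delta(x)B(x)\dd x.
\end{equation}

\subsection{The main term}

We evaluate $J$ by viewing it as an integral over $X$.

\begin{lemma}\label{lem:strip}
We have $2J=M(\psi)+O(\delta^{-1}T^{-1/2+\eps})$.
\end{lemma}

\begin{proof}
Let $h(x+\ii y)=y^2\Psi(y)w_\delta(x)$ and
$f(z)=\sum_{\gamma\in\Gamma}h(\gamma z)$. Then $f\in\Cc(X)$, and by unfolding,
\[
\int_Xfu^2\dd\mu=J,\qquad \frac3\pi\int_Xf\dd\mu=\frac12M(\psi).
\]
The support of $h$ has area $O(\delta)$ and lies in the fixed compact set
$K=[-1,1]\times[a,b]$. By \eqref{eq:parameters}, $h\ll\delta^{-1}$ and
$|\nabla h|\ll\delta^{-2}$. For any $z$, the number of $\gamma$ with
$\gamma z\in K$ is at most
$\#\{\gamma\in\Gamma:\gamma K\cap K\ne\emptyset\}\ll1$. Cauchy--Schwarz and
unfolding thus give
\[
\|f\|_2^2\ll\int_\HH h^2\dd\mu\ll\delta^{-1},\qquad
\|\nabla f\|_2^2\ll\int_\HH|\nabla h|^2\dd\mu\ll\delta^{-3}.
\]
Hence $\|(1+\Delta)^{1/4}f\|_2\ll\delta^{-1}$ by \eqref{eq:interpolation}, and
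we conclude with Lemma~\ref{lem:Watson}.
\end{proof}

\subsection{The error terms}

Both remaining terms in \eqref{eq:decomposition} reduce to
Proposition~\ref{prop:mean} after an integration in $v$.

\begin{lemma}\label{lem:variation}
For $|x|\le\delta$, we have $A(x)-A(0)\ll Q\delta T^\eps$.
\end{lemma}

\begin{proof}
Bessel's equation, applied to each term of \eqref{eq:F}, shows that
\[
\partial_x^2F+\partial_y^2F=-\left(\tfrac14+T^2\right)y^{-2}F.
\]
In particular, $\overline F\,(\partial_x^2F+\partial_y^2F)$ is real. By
holomorphy $\partial_vF=\ii\,\partial_xF$, and so
$\partial_v|F|^2=-2\Ima(\overline F\,\partial_xF)$. Consequently
\[
\partial_v\partial_x|F|^2
=-2\Ima(\overline F\,\partial_x^2F)
=2\Ima(\overline F\,\partial_y^2F)
=2\,\partial_y\Ima(\overline F\,\partial_yF).
\]
Multiply by $\Psi(y)$ and integrate over $v>0$ and $a\le y\le b$. After a
partial integration in $y$, we obtain
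\[
A'(x)=2\int_a^b\int_0^\infty\Psi'(y)
\Ima(\overline F\,\partial_yF)(x+\ii v,y)\dd v\dd y.
\]
By Cauchy--Schwarz and Proposition~\ref{prop:mean},
\[
\int_{-\delta}^\delta|A'(x)|\dd x
\le2Q\,\|F\|_{(\delta)}\|\partial_yF\|_{(\delta)}\ll Q\delta T^\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cross}
We have $\int_\RR w_\delta(x)B(x)\dd x\ll\delta^{-1}T^{-1+\eps}$.
\end{lemma}

\begin{proof}
The function $B$ is holomorphic and decays as $v\to\infty$, so
$B(x)=-\ii\int_0^\infty\partial_xB(x+\ii v)\dd v$. A partial integration in
$x$ gives
\[
\int_\RR w_\delta(x)B(x)\dd x
=\ii\int_0^\infty\int_{-\delta}^\delta w_\delta'(x)B(x+\ii v)\dd x\dd v
\ll\delta^{-2}\|F\|_{(\delta)}^2.
\]
Now apply Proposition~\ref{prop:mean}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:interval}}

Inserting Lemmas~\ref{lem:strip}, \ref{lem:variation} and~\ref{lem:cross} into
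\eqref{eq:decomposition}, we find that, whenever \eqref{eq:parameters} holds,
\begin{equation}\label{eq:final}
I_u(\psi)-M(\psi)\ll T^\eps\bigl(Q\delta+\delta^{-1}T^{-1/2}\bigr).
\end{equation}
The implied constant depends only on $a$, $b$ and $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $[a,b]$ to contain the support of $\psi$. By linearity we may assume
that $\psi$ is real-valued and that $|\Psi|\le1$. The theorem is then
\eqref{eq:final} with $Q=1+\|\Psi'\|_\infty$ and $\delta=Q^{-1}T^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
Put $a=\alpha/2$ and $b=2\beta$. There are smooth functions $\psi_\pm$
supported in $[a,b]$ with
\[
0\le\psi_-\le\mathbf 1_{[\alpha,\beta]}\le\psi_+\le1,\qquad
M(\psi_+)-M(\psi_-)\ll T^{-1/6},\qquad \psi_\pm'\ll T^{1/6}.
\]
Apply \eqref{eq:final} to $a\psi_\pm$, with $Q\asymp T^{1/6}$ and
$\delta=Q^{-1}T^{-1/6}$. This gives
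\[
I_u(\psi_\pm)=M(\psi_\pm)+O(T^{-1/6+\eps})
=\frac6\pi\log(\beta/\alpha)+O(T^{-1/6+\eps}).
\]
The integral in the corollary lies between $I_u(\psi_-)$ and $I_u(\psi_+)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CTZ}
H. Christianson, J. A. Toth, and S. Zelditch,
\emph{Quantum ergodic restriction for Cauchy data: interior QUE and restricted
QUE}, Math. Res. Lett. \textbf{20} (2013), 465--475.

\bibitem{GRS}
A. Ghosh, A. Reznikov, and P. Sarnak,
\emph{Nodal domains of Maass forms I},
Geom. Funct. Anal. \textbf{23} (2013), 1515--1568.

\bibitem{GR}
I. S. Gradshteyn and I. M. Ryzhik,
\emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{HL}
J. Hoffstein and P. Lockhart,
\emph{Coefficients of Maass forms and the Siegel zero},
Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem{Humphries}
P. Humphries,
\emph{Restricted arithmetic quantum unique ergodicity},
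lecture slides, Vanderbilt University, May 2024.

\bibitem{JJ}
S. Jang and J. Jung,
\emph{Quantum unique ergodicity and the number of nodal domains of
eigenfunctions}, J. Amer. Math. Soc. \textbf{31} (2018), 303--318.

\bibitem{Lee}
D. Lee,
\emph{Local $L^2$-mass and sign changes of Hecke--Maass cusp forms along
vertical segments}, arXiv:2612.31852.

\bibitem{Lindenstrauss}
E. Lindenstrauss,
\emph{Invariant measures and arithmetic quantum unique ergodicity},
Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{Sound}
K. Soundararajan,
\emph{Quantum unique ergodicity for $\mathrm{SL}_2(\ZZ)\backslash\HH$},
Ann. of Math. (2) \textbf{172} (2010), 1529--1538.

\bibitem{SZvar}
Q. Sun and Q. Zhang,
\emph{Quantum variance for Hecke--Maass cusp forms on the vertical geodesic},
arXiv:2610.27454.

\bibitem{SZ}
Q. Sun and Q. Zhang,
\emph{Restricted quantum unique ergodicity under generalized Lindel\"of
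conjecture}, arXiv:2611.10676.

\bibitem{Watson}
T. C. Watson,
\emph{Rankin triple products and quantum chaos},
Ph.D. thesis, Princeton University, 2002; revised version, arXiv:0810.0425.

\bibitem{Young}
M. P. Young,
\emph{The quantum unique ergodicity conjecture for thin sets},
Adv. Math. \textbf{286} (2016), 958--1016.

\end{thebibliography}

\end{document}
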